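\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\title{Sign-changing and semi-nodal normalized solutions for a Gross--Pitaevskii type system on bounded domains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system
\[
-\Delta u_i+\la_iu_i=\mu_iu_i^3+\sum_{k\ne i}\beta_{ik}u_k^2u_i,\qquad u_i\in H_0^1(\Omega),\qquad \int_\Omega u_i^2\,dx=c_i,\qquad i=1,\dots,m,
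\]
on a bounded domain $\Omega\subset\R^N$, $N=3,4$. Liu, Song, Wu and Zou proved by vector linking that it has any prescribed number of sign-changing and of semi-nodal solutions when $(\max_i c_i)^2/\min_i c_i$ is small. We give a short proof which only requires $\max_i c_i$ to be small. It consists of one contraction and one minimization over a finite-dimensional product of spheres, and it is the same for all signs of the coefficients and for the Sobolev critical dimension $N=4$. Their description of the bifurcation points follows as well.

\medskip
\noindent\textbf{Key Words:} Gross--Pitaevskii equations; sign-changing and semi-nodal normalized solutions; Lyapunov--Schmidt reduction; bifurcation

\medskip
\noindent\textbf{Mathematics Subject Classification:} 35J50, 35J57, 35B32
\end{abstract}

\section{Introduction and main results}

Mixtures of Bose--Einstein condensates and multi-component optical beams are modelled by the Gross--Pitaevskii equations
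\[
-\mathrm{i}\,\partial_t\Phi_i=\Delta\Phi_i+\mu_i|\Phi_i|^2\Phi_i+\sum_{k\ne i}\beta_{ik}|\Phi_k|^2\Phi_i\quad\text{in }\Omega,\qquad \Phi_i=0\quad\text{on }\partial\Omega,
\]
where $i=1,\dots,m$. The evolution preserves each mass $\int_\Omega|\Phi_i|^2dx$, so one looks for standing waves $\Phi_i=e^{\mathrm{i}\la_it}u_i(x)$ whose masses $c_i>0$ are given and whose frequencies $\la_i\in\R$ are unknown. Writing $\beta_{ii}:=\mu_i$ and $\vec u=(u_1,\dots,u_m)$, one obtains the normalized problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&-\Delta u_i+\la_iu_i=V_i(\vec u)\,u_i,\qquad u_i\in H_0^1(\Omega),\\
&\int_\Omega u_i^2\,dx=c_i,\qquad i=1,\dots,m,
\end{aligned}
\right.
\qquad\text{where } V_i(\vec u):=\sum_{k=1}^m\beta_{ik}u_k^2 .
\end{equation}
Our standing assumption is
\begin{equation}\label{A}
N\in\{3,4\},\qquad \Omega\subset\R^N\text{ is bounded, open and connected},\qquad \beta_{ik}=\beta_{ki}\in\R .
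\end{equation}
By the Lagrange multiplier rule, the solutions of \eqref{P} are the critical points of
\[
E(\vec u)=\frac12\sum_{i=1}^m\int_\Omega|\nabla u_i|^2dx-\frac14\sum_{i,k=1}^m\beta_{ik}\int_\Omega u_i^2u_k^2\,dx
\]
on the manifold $S_{\vec c}:=\{\vec u\in H_0^1(\Omega,\R^m):\int_\Omega u_i^2dx=c_i\text{ for all }i\}$.

\begin{definition}
A solution $\vec u$ is \emph{sign-changing} if all of its components change sign. For $1\le d\le m-1$, it is \emph{$(d,m-d)$-semi-nodal} if $u_1,\dots,u_d$ change sign and $u_{d+1},\dots,u_m$ are positive in $\Omega$.
\end{definition}

On $\R^N$, normalized solutions are usually found with the help of dilations and the Pohozaev identity, see \cite{J,BJS}. Bounded domains require other tools. For positive solutions of two coupled equations we refer to \cite{NTV,SZ1}. For a single equation, multiple sign-changing solutions of small mass were obtained by descending flows in \cite{JS} (on metric graphs) and \cite{SZ2}, and by Nehari--Pankov minimization in \cite{GW}. Recently Wang and Chang \cite{WC} found infinitely many for every mass, in the case of a focusing power.

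For the system \eqref{P}, the existence of multiple sign-changing and semi-nodal solutions is due to Liu, Song, Wu and Zou \cite{LSWZ}. Their proof combines two linking constructions, a Br\'ezis--Martin theorem on product manifolds, a pseudogradient flow preserving neighborhoods of cones, and a Palais--Smale analysis at the critical exponent. The purpose of this paper is to prove their theorems without these tools. Put $|\vec c\,|:=\max_ic_i$.

\begin{theorem}\label{T1}
Suppose \eqref{A}. For every $j\ge1$ there is $\tilde c_j>0$ such that \eqref{P} has at least $j$ sign-changing solutions whenever $\vec c\in(0,\infty)^m$ and $|\vec c\,|<\tilde c_j$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose \eqref{A}, and let $1\le d\le m-1$. For every $j\ge1$ there is $\tilde c_{j,d}>0$ such that \eqref{P} has at least $j$ solutions which are $(d,m-d)$-semi-nodal whenever $\vec c\in(0,\infty)^m$ and $|\vec c\,|<\tilde c_{j,d}$.
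\end{theorem}

\begin{remark}
The two existence theorems of \cite{LSWZ} assume that $(\max_ic_i^2)(\min_ic_i)^{-1}$ is small. This quantity is at least $|\vec c\,|$, so they are contained in Theorems \ref{T1} and \ref{T2}. Here the ratios of the masses are arbitrary and $\partial\Omega$ need not be regular. The $j$ solutions remain distinct if one identifies solutions that differ by the signs of their components.
\end{remark}

The idea is that for small masses each $u_i/\sqrt{c_i}$ should lie near the unit sphere of a Dirichlet eigenspace. We solve for the part of $\vec u$ orthogonal to these eigenspaces by a contraction. What remains is a function on a compact manifold, and its minimum point is a solution. The signs of the components are determined afterwards, from the choice of the eigenvalues.

This variational Lyapunov--Schmidt reduction is classical. It goes back to the bifurcation theorem of B\"ohme \cite{B} and Marino \cite{M} and to the perturbation theory of critical manifolds, see \cite{ACE} and \cite[Chapter 2]{AM}. The closest abstract result we know is that of Chiappinelli, Furi and Pera \cite{CFP}, on the persistence of unit eigenvectors under gradient perturbations, with one constraint and one small parameter. Our contribution is to carry out the reduction with $m$ constraints, uniformly in $m$ independent small masses. This works because, in the coordinates used below, the $i$-th auxiliary equation is exactly divisible by $c_i$. No result of the papers mentioned so far is used in the proofs.

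\begin{remark}
The argument uses the continuity of the embedding $H_0^1(\Omega)\hookrightarrow L^4(\Omega)$, but not its compactness, which is why $N=4$ needs no separate treatment. It also uses the smoothness of $E$. We therefore make no claim about the extension to merely continuous nonlinearities indicated in a remark of \cite{LSWZ}.
\end{remark}

Finally, we recover the two bifurcation theorems of \cite{LSWZ}.

\begin{definition}
Let $1\le d\le m$. We call $\vec\la^*\in\R^m$ a \emph{$d$-bifurcation point} if the differential equations in \eqref{P}, without the mass constraints, have solutions $(\vec\la_n,\vec u_n)$ such that $-\vec\la_n\to\vec\la^*$, $\vec u_n\to0$ in $H_0^1(\Omega,\R^m)$, and each $\vec u_n$ has exactly $d$ nonzero components.
\end{definition}

\begin{theorem}\label{T3}
Suppose \eqref{A}. Then $\vec\la^*$ is a $d$-bifurcation point if and only if at least $d$ of its entries are Dirichlet eigenvalues of $-\Delta$ on $\Omega$.
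\end{theorem}

In the terminology of \cite{LSWZ}, the case $d=m$ describes the nontrivial bifurcation points and the case $d<m$ the $d$-semi-trivial ones. The semi-trivial ones are obtained by taking the union over $d<m$.

The reduction is performed in Section \ref{S2}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are deduced from it in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively. We use the following notation.
\begin{itemize}
\item $H:=H_0^1(\Omega)$ has scalar product $\langle f,g\rangle=\int_\Omega\nabla f\cdot\nabla g\,dx$ and norm $\|\cdot\|$. Product spaces carry the product Hilbert norm. The scalar product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $|\cdot|_2$.
\item $0<\Lambda_1<\Lambda_2\le\cdots$ are the Dirichlet eigenvalues of $-\Delta$, and $\phi_1>0,\phi_2,\dots$ is a corresponding orthonormal basis of $L^2(\Omega)$.
\item Constants $C$ may depend on $\Omega$, on the matrix $(\beta_{ik})$ and on the eigenvalues under consideration, but never on $\vec c$.
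\item Since $N\le4$, the H\"older and Sobolev inequalities give, for functions in $H$,
\begin{equation}\label{Sob}
\int_\Omega|f_1f_2f_3f_4|\,dx\le C\prod_{l=1}^4\|f_l\|,\qquad\text{hence}\qquad \int_\Omega|V_i(\vec u)fg|\,dx\le C\|\vec u\|^2\|f\|\|g\| .
\end{equation}
\end{itemize}

\section{Reduction to a product of spheres}\label{S2}

Fix Dirichlet eigenvalues $\nu_1,\dots,\nu_m$, of any multiplicities and not necessarily distinct. Let $K_i$ be the eigenspace of $\nu_i$, and let $Z_i:=\{z\in K_i:|z|_2=1\}$.

\begin{proposition}\label{main}
There are $\varepsilon,C>0$ such that, for every $\vec c\in(0,\infty)^m$ with $|\vec c\,|<\varepsilon$, problem \eqref{P} has a solution $(\vec\la,\vec u)$ satisfying
\begin{equation}\label{est}
\dist_H\Big(\frac{u_i}{\sqrt{c_i}},Z_i\Big)\le C|\vec c\,|,\qquad |\la_i+\nu_i|\le C|\vec c\,|,\qquad \|\vec u\|^2\le C|\vec c\,|,\qquad i=1,\dots,m.
\end{equation}
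\end{proposition}

\begin{proof}
\emph{Step 1: Coordinates on $S_{\vec c}$.}
Let $P_i$ be the orthogonal projection of $H$ onto $K_i$ and let $W_i:=\ker P_i$. Both are the same for $\langle\cdot,\cdot\rangle$ and for $(\cdot,\cdot)$. Set
\[
Z:=\prod_{i=1}^mZ_i,\qquad W:=\prod_{i=1}^mW_i,\qquad U:=\{w\in W:|w_i|_2<1\text{ for all }i\}.
\]
Then $Z$ is a compact manifold without boundary, possibly of dimension zero. For $(z,w)\in Z\times U$ define
\begin{equation}\label{chart}
s_i:=\sqrt{1-|w_i|_2^2},\qquad v_i:=s_iz_i+w_i,\qquad u_i:=\sqrt{c_i}\,v_i .
\end{equation}
The map $(z,w)\mapsto\vec u$ is a diffeomorphism of $Z\times U$ onto the open subset of $S_{\vec c}$ where all $P_iu_i\ne0$. Its inverse is given by $z_i=P_iu_i/|P_iu_i|_2$ and $w_i=(u_i-P_iu_i)/\sqrt{c_i}$. It thus suffices to find a critical point of $J(z,w):=E(\vec u)$.

Define $L_i:W_i\to W_i$ by $\langle L_if,g\rangle=\langle f,g\rangle-\nu_i(f,g)$. The $\phi_k$ with $\Lambda_k\ne\nu_i$ form an orthogonal basis of $W_i$, and $L_i\phi_k=(1-\nu_i/\Lambda_k)\phi_k$. These factors are nonzero and tend to $1$, so $L_i$ has a bounded inverse. Since $\|v_i\|^2=s_i^2\nu_i+\|w_i\|^2=\nu_i+\langle L_iw_i,w_i\rangle$, we have
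\begin{equation}\label{J}
J(z,w)=\frac12\sum_{i=1}^mc_i\big(\nu_i+\langle L_iw_i,w_i\rangle\big)-\frac14\sum_{i,k=1}^m\beta_{ik}c_ic_k\int_\Omega v_i^2v_k^2\,dx .
\end{equation}

\medskip
\emph{Step 2: Solving for $w$.}
The derivatives of $v_i$ with respect to $w_i$ are
\begin{equation}\label{Dv}
Dv_i[h]=h-\frac{(w_i,h)}{s_i}\,z_i,\qquad D^2v_i[h,g]=-\Big(\frac{(h,g)}{s_i}+\frac{(w_i,h)(w_i,g)}{s_i^3}\Big)z_i .
\end{equation}
Differentiating \eqref{J} and using $\beta_{ik}=\beta_{ki}$, we find
\[
\nabla_{w_i}J=c_i\big(L_iw_i-R_i(z,w)\big),
\]
where $R_i(z,w)\in W_i$ is defined by
\begin{equation}\label{R}
\langle R_i(z,w),h\rangle=\sum_{k=1}^m\beta_{ik}c_k\int_\Omega v_k^2\,v_i\,Dv_i[h]\,dx,\qquad h\in W_i .
\end{equation}
Dividing by $c_i$, we see that $\nabla_wJ(z,w)=0$ if and only if
\[
w=T(z,w):=\big(L_1^{-1}R_1(z,w),\dots,L_m^{-1}R_m(z,w)\big).
\]
By \eqref{Sob}, the map $T$ is smooth. Let $B:=\{w\in W:\|w\|\le\frac12\sqrt{\Lambda_1}\}$. On $Z\times B$ we have $|w_i|_2\le\frac12$, $s_i\ge\frac12$ and $\|z_i\|^2=\nu_i$. So, by \eqref{chart} and \eqref{Dv}, the quantities $v_i$, $Dv_i$ and $D^2v_i$, which do not involve $\vec c$, are bounded there. Applying \eqref{Sob} to \eqref{R} and to its derivative in $w$, we obtain a constant $C_0>0$, independent of $\vec c$, such that
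\[
\|T(z,w)\|+\|D_wT(z,w)\|\le C_0|\vec c\,|\qquad\text{on }Z\times B .
\]
Let $|\vec c\,|<\varepsilon:=\min\{1,\sqrt{\Lambda_1}\}/(2C_0)$. Then, for each $z\in Z$, the map $T(z,\cdot)$ is a contraction of $B$ into its interior. It has a unique fixed point $w(z)\in B$, and
\begin{equation}\label{w}
\|w(z)\|\le C_0|\vec c\,|.
\end{equation}
As $\|D_wT\|\le\frac12$, the operator $I-D_wT$ is invertible. The implicit function theorem and the uniqueness of the fixed point show that $z\mapsto w(z)$ is of class $C^1$.

\medskip
\emph{Step 3: Minimizing in $z$.}
The $C^1$ function $z\mapsto J(z,w(z))$ attains its minimum on the compact manifold $Z$, say at $z^*$. At $(z^*,w(z^*))$ we have $D_wJ=0$ by Step 2, and therefore
\[
0=D_zJ+D_wJ\circ Dw(z^*)=D_zJ .
\]
This point is thus critical for $J$, and the corresponding $\vec u$ solves \eqref{P} for some $\vec\la\in\R^m$.

It remains to check \eqref{est}. The third estimate holds because the $v_i$ are bounded. Since $0\le1-s_i\le|w_i|_2^2$, the bound \eqref{w} gives $\|v_i-z_i^*\|\le C|\vec c\,|$, which proves the first. Testing the $i$-th equation with $u_i/c_i$ yields
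\[
\la_i+\nu_i=\int_\Omega V_i(\vec u)v_i^2\,dx-\langle L_iw_i,w_i\rangle ,
\]
so the second follows from \eqref{Sob}, \eqref{w} and the third.
\end{proof}

\section{Sign-changing normalized solutions}\label{S3}

In this section and the next, $(\vec\la,\vec u)$ denotes a solution given by Proposition \ref{main}.

\begin{lemma}\label{nodal}
If $\nu_i>\Lambda_1$ and $|\vec c\,|$ is small enough, then $u_i$ changes sign.
\end{lemma}

\begin{proof}
Every element of $Z_i$ is nonzero and orthogonal to $\phi_1>0$, so it changes sign. The compact set $Z_i$ is therefore disjoint from the closed set $\{f\in H:f\ge0\text{ or }f\le0\}$, and the distance $\delta$ between them is positive. By \eqref{est}, $u_i$ changes sign as soon as $C|\vec c\,|<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose eigenvalues $\Lambda_1=\xi_0<\xi_1<\dots<\xi_j$, and let $\gamma:=\min_l(\xi_l-\xi_{l-1})$. For $l=1,\dots,j$, apply Proposition \ref{main} with $\nu_1=\dots=\nu_m=\xi_l$. If $|\vec c\,|$ is below a threshold $\tilde c_j>0$, we obtain $j$ solutions $(\vec\la^{\,l},\vec u^{\,l})$ which are sign-changing by Lemma \ref{nodal} and satisfy $|\la_1^l+\xi_l|<\gamma/2$. In particular, the numbers $\la_1^l$ are distinct. For any solution of \eqref{P},
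\[
\la_1=\frac1{c_1}\Big(\int_\Omega V_1(\vec u)u_1^2\,dx-\|u_1\|^2\Big)
\]
is determined by $\vec u$ and does not depend on the signs of the components. Hence the $\vec u^{\,l}$ are distinct, even up to these signs.
\end{proof}

\section{Semi-nodal normalized solutions}\label{S4}

The next lemma is a variant of Courant's nodal domain argument.

\begin{lemma}\label{pos}
If $\nu_i=\Lambda_1$ and $|\vec c\,|$ is small enough, then $u_i>0$ in $\Omega$ or $u_i<0$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $u_i^+:=\max\{u_i,0\}$ and $u_i^-:=\min\{u_i,0\}$ are both nonzero. Then there is a nonzero combination $h=au_i^++bu_i^-$ with $(h,\phi_1)=0$, and so $\Lambda_2|h|_2^2\le\|h\|^2$. Test the $i$-th equation with $a^2u_i^++b^2u_i^-$. By \eqref{Sob} and \eqref{est},
\[
\|h\|^2=-\la_i|h|_2^2+\int_\Omega V_i(\vec u)h^2\,dx\le\Big(\frac{\Lambda_1}{\Lambda_2}+C|\vec c\,|\Big)\|h\|^2 .
\]
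Since $\Lambda_1<\Lambda_2$, this is impossible for small $|\vec c\,|$. Hence $u_i\ge0$ or $u_i\le0$.

The strict inequality follows from standard regularity theory. The Br\'ezis--Kato lemma \cite{BK}, \cite[Lemma B.3]{St} states that an $H^1_{\rm loc}$ solution of $-\Delta f=q(x)f$ with $q\in L^{N/2}_{\rm loc}$ belongs to $L^p_{\rm loc}$ for all $p<\infty$. It applies to every $u_k$, because $V_k(\vec u)-\la_k\in L^2(\Omega)\subset L^{N/2}(\Omega)$. Interior $W^{2,p}$ and Schauder estimates then give $\vec u\in C^2(\Omega,\R^m)$. Thus $|u_i|$ is a nonzero, nonnegative classical solution of a linear equation with a continuous potential. It is positive by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
With $\xi_1,\dots,\xi_j$ as in Section \ref{S3}, apply Proposition \ref{main} with
\[
\nu_1=\dots=\nu_d=\xi_l,\qquad \nu_{d+1}=\dots=\nu_m=\Lambda_1,\qquad l=1,\dots,j.
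\]
For small $|\vec c\,|$, the first $d$ components change sign by Lemma \ref{nodal}, and each of the others has a strict sign by Lemma \ref{pos}. Problem \eqref{P} is invariant under $u_i\mapsto-u_i$ for each $i$ separately, so we may take the last $m-d$ components positive. As in the proof of Theorem \ref{T1}, the $j$ solutions are distinguished by $\la_1$.
\end{proof}

\section{The limit $\vec c\to\vec 0$ and bifurcation points}\label{S5}

As in \cite{JS,LSWZ}, bifurcating sequences are produced by letting the masses tend to zero.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $d$ entries of $\vec\la^*$ are eigenvalues, say $\la_1^*,\dots,\la_d^*$. Apply Proposition \ref{main} to the system formed by the first $d$ components, with $\nu_i=\la_i^*$ and $c_i=1/n$ for large $n$. For $i>d$, set $u_{n,i}=0$ and $\la_{n,i}=-\la_i^*$. By \eqref{est}, this sequence shows that $\vec\la^*$ is a $d$-bifurcation point.

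Conversely, let $(\vec\la_n,\vec u_n)$ be a sequence as in the definition. If $\la_i^*$ is not an eigenvalue, then $-\Delta-\la_i^*:H\to H^{-1}(\Omega)$ is an isomorphism. The $i$-th equation and \eqref{Sob} then give
\[
\|u_{n,i}\|\le C\big\|\big(V_i(\vec u_n)-\la_{n,i}-\la_i^*\big)u_{n,i}\big\|_{H^{-1}}\le C\big(\|\vec u_n\|^2+|\la_{n,i}+\la_i^*|\big)\|u_{n,i}\| ,
\]
so $u_{n,i}=0$ for large $n$. Since $\vec u_n$ has $d$ nonzero components, at least $d$ entries of $\vec\la^*$ are eigenvalues.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACE} A. Ambrosetti, V. Coti Zelati, I. Ekeland, Symmetry breaking in Hamiltonian systems, \emph{J. Differential Equations} 67 (1987), 165--184.

\bibitem{AM} A. Ambrosetti, A. Malchiodi, \emph{Perturbation Methods and Semilinear Elliptic Problems on $\R^n$}, Birkh\"auser, Basel, 2006.

\bibitem{BJS} T. Bartsch, L. Jeanjean, N. Soave, Normalized solutions for a system of coupled cubic Schr\"odinger equations on $\R^3$, \emph{J. Math. Pures Appl.} 106 (2016), 583--614.

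\bibitem{B} R. B\"ohme, Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme, \emph{Math. Z.} 127 (1972), 105--126.

\bibitem{BK} H. Br\'ezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{CFP} R. Chiappinelli, M. Furi, M. P. Pera, Persistence of the normalized eigenvectors of a perturbed operator in the variational case, \emph{Glasgow Math. J.} 55 (2013), 629--638.

\bibitem{GW} D. Galant, T. Weth, Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems, arXiv:2601.10941.

\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, \emph{Nonlinear Anal.} 28 (1997), 1633--1659.

\bibitem{JS} L. Jeanjean, L. Song, Sign-changing prescribed mass solutions for $L^2$-supercritical NLS on compact metric graphs, arXiv:2501.14642.

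\bibitem{LSWZ} T. Liu, L. Song, Q. Wu, W. Zou, Multiple sign-changing and semi-nodal normalized solutions for a Gross--Pitaevskii type system on bounded domains: the $L^2$-supercritical case, arXiv:2506.22152.

\bibitem{M} A. Marino, La biforcazione nel caso variazionale, \emph{Confer. Sem. Mat. Univ. Bari} 132 (1973).

\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Normalized solutions for nonlinear Schr\"odinger systems on bounded domains, \emph{Nonlinearity} 32 (2019), 1044--1072.

\bibitem{SZ1} L. Song, W. Zou, Two positive normalized solutions and phase separation for coupled Schr\"odinger equations on bounded domain with $L^2$-supercritical and Sobolev critical or subcritical exponent, arXiv:2311.16861.

\bibitem{SZ2} L. Song, W. Zou, Exact number of positive solutions and existence of sign-changing solutions with prescribed mass for NLS on bounded domains, arXiv:2603.16730.

\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, Berlin, 2008.

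\bibitem{WC} Q. Wang, X. Chang, Infinitely many sign-changing solutions with arbitrary prescribed mass for the nonlinear Schr\"odinger equation on bounded domains, arXiv:2612.31297.

\end{thebibliography}

\end{document}
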